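# A short proof of the Beauville–Ritzenthaler theorem on Jacobians among abelian threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beauville and Ritzenthaler showed that the obstruction for a principally polarized abelian threefold to be a Jacobian is the Galois action on the rulings of the quadric containing a certain curve of genus 4. We give a shorter and more elementary proof, uniform in all characteristics. Using the fact that two lines in a plane meet in one point, we embed the curve directly in $\mathbb P^1\times\mathbb P^1$ as a smooth curve of bidegree $(3,3)$. Every assertion of the theorem is read off from this embedding.

## 1. Introduction

### The theorem

Let $k$ be a perfect field and $G=\mathrm{Gal}(\bar k/k)$. Let $(A,\theta)$ be a principally polarized abelian threefold over $k$ that is indecomposable over $\bar k$. By Oort–Ueno [OU] and Serre [S], there are a curve $C/k$ of genus 3, a character $\varepsilon_A:G\to\{\pm1\}$, and an isomorphism of polarized abelian varieties $\varphi:A_{\bar k}\to (JC)_{\bar k}$ such that

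$$ {}^\sigma\varphi=\varepsilon_A(\sigma)\,\varphi\qquad(\sigma\in G). \tag{1}$$

If $C$ is hyperelliptic, then $(A,\theta)$ is a Jacobian over $k$. As in [BR], we therefore assume that $C$ is not hyperelliptic, or equivalently that the theta divisors of $A$ are smooth. Then $C$ is a smooth plane quartic. The character $\varepsilon_A$, called *Serre's obstruction*, is uniquely determined, and it is trivial exactly when $(A,\theta)$ is a Jacobian over $k$.

Let $K$ be the canonical class of $C$ and let $C^{(n)}$ be its $n$-th symmetric power. Following the definition in [BR] that is valid in all characteristics, put

$$\Sigma_A=\varphi^{-1}\Big(\{p-q : p,q\in C\}\ \cup\ \{2d-K : d\in C^{(2)}\}\Big).$$

For a smooth quadric $Q\subset\mathbb P^3_k$, let $\varepsilon_Q:G\to\{\pm1\}$ describe the action of $G$ on the two rulings of $Q$.

**Theorem** (Beauville–Ritzenthaler [BR, Theorem 3.4]). *Let $\Theta$ be a theta divisor of $(A,\theta)$ defined over $k$, and let $a\in A(k)\smallsetminus\Sigma_A$. Let $\iota$ be the unique involution of the form $z\mapsto b-z$ that exchanges $\Theta$ and $\Theta+a$. Then*

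$$X_a=\big(\Theta\cap(\Theta+a)\big)/\iota$$

*is a smooth, geometrically connected, non-hyperelliptic curve of genus 4. Its canonical model lies on a unique quadric $Q\subset\mathbb P^3_k$. This quadric is smooth, and $\varepsilon_Q=\varepsilon_A$.*

The intersection is taken in the sense of schemes. By uniqueness, $\iota$ is defined over $k$, and hence so is $X_a$.

### Previous work

Outside characteristic 2, Serre's obstruction can also be expressed through the Siegel modular form $\chi_{18}$. See Lachaud–Ritzenthaler–Zykin [LRZ], Meagher [Me], and the survey [Ri].

The only proof of the geometric theorem above that I know is the original one. It starts from Recillas' construction [Re], which gives two maps of degree 3 from $X_a$ to $\mathbb P^1$. It then establishes the geometry of $X_a$ by five separate arguments:

1. Smoothness follows from Kempf's description of the tangent spaces to $\Theta$.
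2. Connectedness follows from a Koszul complex and the cohomology of line bundles on $A$.
3. The genus is computed from adjunction on $A$, the equality $\Theta^3=6$, and Riemann–Hurwitz.
4. The two trigonal pencils are shown to be distinct. This needs the separability of a degree 4 map $C\to\mathbb P^1$, with a special argument in characteristic 2, followed by an analysis of the splittings of a reduced fibre.
5. Non-hyperellipticity and the quadric come from the theory of trigonal pencils in genus 4 and the base-point-free pencil trick.

There is also a classical description of Recillas' genus 4 curve in terms of singular conics. Bruin and Sertöz [BS] give its history and develop it over fields of characteristic different from 2. They obtain the curve as the intersection of a product of two pencils with a cubic symmetroid.

### What is new

The contribution of this note is a simpler proof. I keep the two maps used in [BR], and their idea that Galois conjugation exchanges these maps. Arguments 1–5 are replaced by one elementary lemma about two lines. It shows that

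* at every point of $X_a$, at least one of the two maps is étale, and
* the two maps together separate the points of $X_a$.

Thus $X_a$ is a smooth curve of bidegree $(3,3)$ in $\mathbb P^1\times\mathbb P^1$ before anything else is known about it. The two lines themselves are not new: they are the tangent planes compared in [BR], and their union is the singular conic of [BS]. Here they are used only to compare effective divisors on $C$. No result of [BR] or [BS] is used in the proof, and there is no case distinction on the characteristic or on $\varepsilon_A$.

Section 4 records that the same proof works without a rational theta divisor.

## 2. Two standard facts

We work over $\bar k$. Recall that $C^{(n)}$ is a smooth projective variety representing families of effective divisors of degree $n$. The scheme-theoretic fibres of the Abel map $C^{(n)}\to\mathrm{Pic}^n C$ are the complete linear systems. See [Mi, §§3, 5, 6] and [BLR, §§8.2, 9.3] for these facts and for the theta divisor.

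**(A) The theta divisor.** Since $C$ is not hyperelliptic, the Abel map identifies $C^{(2)}$ with a surface $W\subset\mathrm{Pic}^2C$. The theta divisors of $JC$ are the translates of $W$, and no nonzero translation preserves $W$. Riemann–Roch gives $W=K-W$. We write $d\mapsto d^*$ for the resulting involution of $C^{(2)}$, so that $d+d^*$ is a line section of the quartic $C$. Riemann–Roch also gives $|K+\beta|\cong\mathbb P^1$ for every nonzero $\beta\in JC$.

**(B) Addition of divisors.** *The map*

$$s:C^{(2)}\times C^{(2)}\to C^{(4)},\qquad (d,e)\mapsto d+e,$$

*is finite and flat of degree 6. It is étale at $(d,e)$ whenever $d$ and $e$ are disjoint*, meaning that their supports are disjoint.

Indeed, $s$ is a finite map between smooth varieties of the same dimension, hence flat. If $d$ and $e$ are disjoint, an infinitesimal deformation of $d+e$ is uniquely the disjoint union of a deformation of $d$ and a deformation of $e$. So $s$ is étale there. Counting the preimages of a reduced divisor gives the degree $\binom42=6$.

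## 3. Proof of the theorem

Put $\alpha=\varphi(a)$, $Y=\Theta\cap(\Theta+a)$ and $X=X_a=Y/\iota$. Note that $\alpha\ne0$, since $0\in\Sigma_A$. Steps 1–3 take place over $\bar k$.

### Step 1. Two maps to $\mathbb P^1$

By (A), there is a unique map $\psi:A\to\mathrm{Pic}^2C$ of the form $\varphi+\text{constant}$ that carries $\Theta$ onto $W$. It carries $\Theta+a$ onto $W+\alpha=K+\alpha-W$. It therefore transforms $\iota$ into $\xi\mapsto K+\alpha-\xi$.

Consequently $z\mapsto(\psi(z),\psi(\iota z))$ identifies the scheme $Y$ with the fibre over $K+\alpha$ of the sum map $W\times W\to\mathrm{Pic}^4C$. This sum map is $s$ followed by the Abel map, so

$$Y=\{(d,e): d+e\sim K+\alpha\}=s^{-1}\big(|K+\alpha|\big),\qquad \iota(d,e)=(e,d).$$

The automorphism $(d,e)\mapsto(d^*,e^*)$ of $W\times W$ carries this fibre onto the fibre over $K-\alpha$, which is $s^{-1}(|K-\alpha|)$. Thus both of the $\iota$-invariant maps

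$$\begin{aligned}
t_+&:Y\to|K+\alpha|\cong\mathbb P^1, & (d,e)&\mapsto d+e,\\
t_-&:Y\to|K-\alpha|\cong\mathbb P^1, & (d,e)&\mapsto d^*+e^*
\end{aligned}$$

are base changes of $s$. In particular, they are finite and flat of degree 6.

### Step 2. Two lines

**Lemma.** *Let $(d,e)\in Y$. Then:*

1. *$d\neq e$;*
2. *$d$ and $e$ are disjoint, or $d^*$ and $e^*$ are disjoint;*
3. *the divisors $d+e$ and $d^*+e^*$ determine the unordered pair $\{d,e\}$.*

*Proof.* If $d=e$, then $\alpha\sim2d-K$, which is excluded. This proves part 1.

We have $d-e^*\sim e-d^*\sim\alpha$, and $\alpha$ is not of the form $p-q$. Hence $d$ is disjoint from $e^*$, and $e$ is disjoint from $d^*$. Consider the line sections $H=d+d^*$ and $H'=e+e^*$. Writing $\gcd$ for the pointwise minimum of two divisors, we get

$$d=\gcd(d+e,\,H),\qquad e=\gcd(d+e,\,H'). \tag{2}$$

Since $d\ne e$, the two lines are distinct.

Suppose that $p$ is common to $d$ and $e$, and that $q$ is common to $d^*$ and $e^*$. Both points lie on both lines, so $p=q$. Then $d$ meets $e^*$, a contradiction. This proves part 2.

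Finally, $(d+e)+(d^*+e^*)=H+H'$. The only line sections contained in this divisor are $H$ and $H'$: any other has degree 4, but shares a divisor of degree at most 1 with each of them. So the two given divisors determine $\{H,H'\}$, and then (2) determines $\{d,e\}$. ∎

### Step 3. The embedding

By part 2 of the Lemma and (B), at each point of $Y$ at least one of the maps $t_\pm:Y\to\mathbb P^1$ is étale. Hence $Y$ is a smooth curve, and $(t_+,t_-)$ is injective on tangent spaces.

By part 1, the constant group $\{1,\iota\}$ acts freely on $Y$. So $Y\to X$ is étale of degree 2, in any characteristic [Mu, §7], and $X$ is smooth. The induced map

$$f=(f_+,f_-):X\longrightarrow|K+\alpha|\times|K-\alpha|\cong\mathbb P^1\times\mathbb P^1$$

is again injective on tangent spaces. By part 3 it is injective on points. As $X$ is projective, $f$ is a closed immersion. Each $f_\pm$ has degree $6/2=3$. Therefore **$X$ is a smooth curve of bidegree $(3,3)$ in $\mathbb P^1\times\mathbb P^1$.**

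Any such curve is connected of genus 4, and its canonical bundle is $\mathcal O(1,1)|_X$ by adjunction [H, Exercise III.5.6 and Proposition II.8.20]. No nonzero form of bidegree $(1,1)$ vanishes on $X$, so the Segre embedding restricts to the canonical map of $X$. In particular, $X$ is not hyperelliptic. No nonzero form of bidegree $(2,2)$ vanishes on $X$ either. So the smooth quadric $Q=\mathbb P^1\times\mathbb P^1$ is the only quadric containing the canonical model.

Call its rulings $R_+$ and $R_-$, where the lines of $R_\pm$ are spanned by the fibres of $f_\pm$, viewed as subschemes of length 3.

### Step 4. The Galois action

The canonical embedding of $X$ is defined over $k$. By uniqueness, so is $Q$.

Put $\psi_+=\psi$ and $\psi_-=K-\psi$. By (A), $\psi_\pm$ is the unique map of the form $\pm\varphi+\text{constant}$ that carries $\Theta$ onto $W$. Let $\sigma\in G$, and let $\epsilon$ be the sign $\varepsilon_A(\sigma)$. Since $\Theta$ and $W$ are defined over $k$, equation (1) and this uniqueness give ${}^\sigma\psi_+=\psi_\epsilon$.

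As maps to the $k$-variety $C^{(4)}$, we have

$$t_\pm(z)=s\big(\psi_\pm(z),\,\psi_\pm(\iota z)\big).$$

Both $s$ and $\iota$ are defined over $k$, so ${}^\sigma t_+=t_\epsilon$. Thus $\sigma$ carries the fibres of $f_+$ to the fibres of $f_\epsilon$, and hence carries $R_+$ to $R_\epsilon$. This says that $\varepsilon_Q(\sigma)=\varepsilon_A(\sigma)$, and the theorem is proved. ∎

## 4. Complements

### The discriminant

If $\operatorname{char}k\ne2$, the theorem says that the extension cut out by $\varepsilon_A$ is $k(\sqrt{\operatorname{disc}Q})$, as stated in [BR]. We recall the classical reason.

Write $Q$ as $\sum_{i=0}^3\lambda_ix_i^2=0$, and choose $u,v\in\bar k$ with $u^2=-\lambda_0\lambda_1$ and $v^2=-\lambda_2\lambda_3$. The four lines

$$\lambda_0x_0\pm ux_1=\lambda_2x_2\pm vx_3=0$$

lie on $Q$. Two of them meet in a single point, and so belong to opposite rulings, exactly when they differ in just one sign. Hence $\varepsilon_Q(\sigma)=\sigma(uv)/uv$, and $(uv)^2=\lambda_0\lambda_1\lambda_2\lambda_3$.

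### A rational theta divisor is not needed

**Proposition.** *Let $a\in A(k)\smallsetminus\Sigma_A$, and let $\Theta$ be any theta divisor over $\bar k$. Then $X_a$ has a natural model over $k$, independent of $\Theta$, for which all the conclusions of the theorem hold.*

*Proof.* For $\sigma\in G$ there is a unique $c_\sigma\in A(\bar k)$ with $\sigma\Theta=\Theta+c_\sigma$. Uniqueness gives $c_{\sigma\tau}=c_\sigma+\sigma c_\tau$. This cocycle is continuous, since $\Theta$ is defined over a finite extension of $k$.

By Galois descent for projective varieties, the twisted action $\sigma*z=\sigma z-c_\sigma$ defines a $k$-form of the variety $A$. This action preserves $\Theta$ and $\Theta+a$. It also commutes with $\iota$, by the uniqueness of $\iota$. We thus obtain a $k$-model of $X_a$. If $\Theta$ is replaced by $\Theta+w$, translation by $w$ intertwines the two actions and the two involutions. So the model does not depend on $\Theta$.

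Steps 1–3 took place over $\bar k$ and are unchanged. For the twisted action, the conjugate of $\psi_+$ by $\sigma$ still has the form $\varepsilon_A(\sigma)\varphi+\text{constant}$ and still carries $\Theta$ onto $W$. So Step 4 applies as well. ∎
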